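\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Selfduality of valuations on manifolds with a single test valuation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\pt{\partial}
\def\qed{ Q.E.D.\medskip}
\def\ca{{\cal A}}
\def\cf{{\cal F}}
\def\cs{{\cal S}}
\def\vi{V^\infty(X)}
\def\vic{V^\infty_c(X)}
\def\vmi{V^{-\infty}(X)}
\def\oW{\mathring W}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\begin{document}
\maketitle\setcounter{section}{-1}

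\begin{abstract}
Alesker proved that smooth valuations on a manifold pair perfectly with compactly supported ones. We show that on a connected manifold of dimension at least two it is enough to pair with the diffeomorphic images of one valuation $\psi$, and we give three explicit conditions on $\psi$ which are necessary and sufficient for this. The duality then holds with an a priori estimate, and every compactly supported smooth valuation is an exact superposition of images of $\psi$. More generally, we determine the smooth valuations generated by an arbitrary generalized valuation. This yields an irreducibility theorem for the diffeomorphism group: up to the Euler characteristic and the integration functional, and with one exception on orientable surfaces, all closed invariant subspaces come from the canonical filtration and the Euler--Verdier involution.
\end{abstract}
\tableofcontents

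\section{Introduction.}
\setcounter{subsection}{1}
Densities, the Euler characteristic $\chi$, and the intrinsic volumes of a Riemannian metric are examples of smooth valuations on a manifold $X$. The theory of these objects was founded by Alesker \cite{I,II,IV} and Alesker--Fu \cite{III}. The space $\vi$ of smooth valuations is a commutative Fr\'echet algebra with unit $\chi$. It carries a filtration
$$\vi=W_0\supset W_1\supset\dots\supset W_n\supset W_{n+1}=0,\qquad n=\dim X,$$
and the Euler--Verdier involution $\sigma$. On the subspace $\vic$ of compactly supported valuations there is an integration functional $\int$. Our starting point is the main result of \cite{IV}.

\begin{theorem}[Alesker \cite{IV}, Theorem 6.1.1]\label{alesker}
The form $\pr\phi\psi=\int\phi\cdot\psi$ imbeds $\vi$ as a weakly dense subspace into $\vmi:=\vic^*$.
\end{theorem}

Elements of $\vmi$ are called generalized valuations. Bernig \cite{Be} later found a simpler proof of Theorem \ref{alesker}. Alesker and Bernig \cite{AB} described $\vmi$ by currents and extended the product to pairs of generalized valuations in general position. In these works the test valuation $\psi$ runs over the whole space $\vic$.

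For translation invariant valuations much more is known. By Alesker's Irreducibility Theorem \cite{A01}, recently reproved by Hofst\"atter and Knoerr \cite{HK}, the linear images of any one non-zero valuation of given degree and parity span a dense subspace among all such valuations. We are not aware of a counterpart on manifolds. The closest result we know is due to Faifman and Hofst\"atter \cite{FH}. They represent every smooth valuation on a compact manifold by a Crofton formula, using a suitable imbedding into $\RR^N$ and sections by balls, affine subspaces and affine half-subspaces. In this article we prove such a counterpart, in an exact form rather than as a density statement.

From now on $X$ is connected and $n\geq 2$. Let $G$ be the group of diffeomorphisms joined to the identity by a compactly supported isotopy. It acts on valuations by $(g\phi)(P)=\phi(g^{-1}P)$. Fix a Riemannian metric. Let $\|g\|_l$ be the larger of the norms of the two operators $f\mapsto f\circ g^{\pm1}$ on functions with bounded derivatives up to order $l$, and put
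$$w_k(g)=\max_{l\leq k}\|g\|_l^k.$$
A complex Borel measure $\mu$ on $G$ is called {\itshape rapid} if it is concentrated on diffeomorphisms supported in one compact set and $\int w_k\,d|\mu|<\infty$ for all $k$. We write $\mu\psi=\int_G g\psi\,d\mu(g)$; see Section \ref{rapid} for details.

Our first main result strengthens Theorem \ref{alesker}.

\begin{theorem}\label{main1}
For $\psi\in\vic$ the following statements are equivalent.

(i) The valuation $\psi$ has the following three properties:

\quad (a) $\int\psi\neq0$;

\quad (b) the function $x\mapsto\psi(\{x\})$ is not constant;

\quad (c) $\psi(\gamma)\neq\frac12\big(\psi(\{x\})+\psi(\{y\})\big)$ for some smooth arc $\gamma$ with ends $x,y$.

(ii) For every non-zero $\phi\in\vi$ there is $g\in G$ with $\int\phi\cdot g\psi\neq0$.

(iii) The orbit $G\psi$ spans a dense subspace of $\vic$.

(iv) For every $k$ there is a continuous seminorm $q$ on $\vic$ such that
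$$|\pr\phi\eta|\leq q(\eta)\,\sup_{g\in G}\frac{|\pr\phi{g\psi}|}{w_k(g)}$$
for all $\eta\in\vic$ and all $\phi\in\vmi$ for which the supremum is finite.

(v) Every $\eta\in\vic$ equals $\mu\psi$ for some rapid measure $\mu$.
\end{theorem}

Each of (a), (b), (c) excludes a proper closed subspace, so they hold on an open dense set.

The second main result treats an arbitrary $\psi$, which may be a generalized valuation. Put $\psi^\pm=\frac12(\psi\pm\sigma\psi)$, and let $W_i^{-\infty}$ be the weak closure of $W_i$ in $\vmi$. For a sign $\eps$ define the {\itshape order}
$$o_\eps(\psi)=\max\{i\leq n+1\,|\ \psi^\eps\in W_i^{-\infty}+\CC\chi\},$$
and set
$$\oW_i=\Big\{\eta\in W_i\cap\vic\,\Big|\ \int\eta=0\Big\},\qquad \oW_i^\eps=\{\eta\in\oW_i\,|\ \sigma\eta=\eps\eta\}.$$

One case is special. On an oriented surface $\oW_1^+$ is the sum of two complex conjugate invariant subspaces $\oW^Z$ and $\oW^{\bar Z}$. Certain valuations, which we call {\itshape chiral} (Definition \ref{chiral}), generate only one of them. Chiral valuations exist only on orientable surfaces, and they are never real.

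\begin{theorem}\label{main2}
Let $\psi\in\vmi$. Let $M(\psi)$ be the space of all smooth valuations of the form $\mu\psi$, where $\mu$ is rapid and $\mu(G)=0$. If $\psi$ is not chiral, then
$$M(\psi)=\oW^+_{o_+(\psi)}\oplus\oW^-_{o_-(\psi)}.$$
If $\psi$ is chiral, the first summand has to be replaced by $\oW^Z$.
\end{theorem}

No closure is taken here. Alesker's refinement of Theorem \ref{alesker} (\cite{IV}, Theorem 6.1.2) says that a valuation from $W_i\backslash W_{i+1}$ pairs non-trivially with {\itshape some} element of $W_{n-i}$. The next corollary says precisely which test valuations will do after a diffeomorphism.

\begin{corollary}\label{criterion}
Let $\phi\in\vmi$, and let $\psi\in\vic$ be not chiral. The function $g\mapsto\pr\phi{g\psi}$ on $G$ is non-constant if and only if
$$o_\eps(\phi)+o_{(-1)^n\eps}(\psi)\leq n\quad\mbox{for at least one sign }\eps.$$
\end{corollary}

We also obtain an irreducibility theorem for manifolds.

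\begin{corollary}\label{irred}
Let $Y$ be $\vic$, $\vi$, or $\vmi$ with the weak topology. Let $M\subset Y$ be a linear subspace. If $X$ is an orientable surface, assume that $M$ is stable under complex conjugation. Then $M$ is closed and $G$-invariant if and only if for some $i,j\in\{0,\dots,n+1\}$
$$\overline{\oW_i^+\oplus\oW_j^-}\ \subset\ M\ \subset\ \{\phi\in Y\,|\ o_+(\phi)\geq i,\ o_-(\phi)\geq j\},$$
the closure being taken in $Y$. The space on the left has codimension at most two in the space on the right.
\end{corollary}

\begin{remark}
Theorem \ref{main2} is false for $n=1$. The valuations $[a,b]\mapsto f(a)$, $f\in C_c^\infty(\RR)$, form a closed invariant subspace which is not stable under $\sigma$.
\end{remark}

The proof uses Theorem \ref{alesker}, the Irreducibility Theorem, and the Casselman--Wallach theorem. It has two main steps, both carried out in $\RR^n$.

In Section \ref{sections} we show that the graded pieces of the filtration are algebraically simple modules over the algebra of rapid measures. For the Lie algebra of formal or polynomial vector fields, irreducibility of tensor field modules goes back to Rudakov \cite{Ru}. Infinite dimensional fibers were treated by Liu, Lu and Zhao \cite{LLZ}. From that subject we borrow the idea of producing multiplication operators out of quadratic expressions in vector fields.

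In Section \ref{nonsplit} we show that consecutive graded pieces never split apart. In the middle degrees this is detected by a $3\times3$ determinant of commuting vector fields.

The main theorems are deduced in Section \ref{selfduality}. Section \ref{applications} gives two applications: expansions of valuations in series of intrinsic volumes, and a formula expressing the pairing through the isotopic copies of one domain.

\section{Background.}
This section collects known facts and a few direct consequences of them.

\subsection{Valuations on manifolds.}
We will use the following results.

$\bullet$ (\cite{II}; \cite{IV}, Sections 1 and 4.) Let $\pi\colon\PP_+(T^*X)\to X$ be the cosphere bundle. A smooth valuation has the form $P\mapsto\int_{N(P)}\omega+\int_P\varphi$, where $N(P)$ is the normal cycle, $\omega$ is an $(n-1)$-form twisted by the orientation bundle, and $\varphi$ is a density. The topology of $\vi$ is the quotient topology. The valuation lies in $W_i$ if every monomial of $\omega$ contains at least $i$ differentials of base coordinates. The space $W_n$ consists of the densities, and elements of $W_2$ vanish on arcs. The involution $\sigma$ is induced, up to sign, by the antipodal map, and
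\begin{equation}\label{sigma}
(\sigma\phi)(P)=(-1)^{\dim P}(\phi(P)-\phi(\pt P)).
\end{equation}

$\bullet$ (\cite{II}, Section 3; \cite{IV}, Theorems 3.1.1, 3.1.2 and Lemma 5.1.3.) One has $W_i\cdot W_j\subset W_{i+j}$. Let $Val_i$ denote the space of smooth translation invariant valuations of degree $i$. The {\itshape symbol} of $\phi\in W_i$ is given in coordinates by $s(x)(K)=\lim_{t\to+0}t^{-i}\phi(x+tK)$. It is a section of the bundle $Val_i(TX)$. The symbol map is continuous, multiplicative, commutes with diffeomorphisms, and identifies $(W_i\cap V_c^\infty)/(W_{i+1}\cap V^\infty_c)$ with $C_c^\infty(X,Val_i(TX))$. On symbols $\sigma$ acts by $s(x)(K)\mapsto(-1)^is(x)(-K)$.

$\bullet$ (\cite{IV}, Proposition 6.2.1 and Subsections 7.2--7.4.) Smooth and generalized valuations form sheaves, and $\chi$ has a partition of unity subordinate to any locally finite covering. The space $W^{-\infty}_{n-k+1}$ is the annihilator of $W_k\cap\vic$. Moreover $W_i^{-\infty}\cap\vi=W_i$, the space $W_i\cap\vic$ is dense in $W_i$, and $\pr{\sigma\phi}{\sigma\eta}=(-1)^n\pr\phi\eta$.

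$\bullet$ (Bernig--Br\"ocker \cite{BB}.) Let $X$ be oriented and let $\alpha$ be a contact form. The Rumin differential is $D\omega=d(\omega+\alpha\wedge\zeta)$, where $\zeta$ is chosen so that the result is divisible by $\alpha$. The form $\tau(\phi)=D\omega+\pi^*\varphi$ depends only on the valuation $\phi$. One has $\phi=0$ if and only if $\tau(\phi)=0$ and $\phi$ vanishes on points.

$\bullet$ (\cite{AB}, Section 8.) The average of a generalized valuation on $\RR^n$ against a smooth compactly supported measure on the affine group is a smooth valuation.

\begin{lemma}\label{annih}
Let $0\leq k\leq n+1$. A generalized valuation $\phi$ annihilates $\oW_k^{(-1)^n\eps}$ if and only if $o_\eps(\phi)+k>n$.
\end{lemma}
{\bf Proof.} The first condition means that $\phi^\eps$ annihilates $\oW_k$. This space is the kernel of $\pr\chi\cdot$ on $W_k\cap\vic$. Hence the condition says that $\phi^\eps-c\chi\in W^{-\infty}_{n-k+1}$ for some $c$. \qed

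\subsection{Translation invariant valuations.}
Let $H=GL_n^+(\RR)$. We denote its representations by $\rho$. The spaces $Val_i=Val_i(\RR^n)$ are admissible smooth Fr\'echet representations of moderate growth \cite{A01,I}. By the Irreducibility Theorem \cite{A01}, their even and odd parts have no non-trivial closed $GL_n(\RR)$-invariant subspaces.

They remain irreducible under $H$, except for the odd part of $Val_1(\RR^2)$. For odd $n$ this is clear, since $GL_n(\RR)=H\times\{\pm1\}$. Let $n$ be even, and let $r$ be a reflection. The space in question has an $SO(n)$-isotypic component $T$ which is irreducible and $r$-stable. In the even part take the invariants. In the odd part, for $n\geq4$, take the type $(3,0,\dots,0)$, which occurs exactly once by \cite{ABS}. If $E\ne0$ is closed and $H$-invariant, then $E+rE$ is dense. So one of $E$, $rE$ contains $T$, and hence both do. Then $E\cap rE$ is non-zero, closed and $GL_n(\RR)$-invariant, so $E$ is the whole space.

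By McMullen's description of $Val_{n-1}$ \cite{McM}, the odd part of $Val_1(\RR^2)$ is the quotient of the odd $1$-homogeneous functions by the linear ones. By the classical theory of $SL_2(\RR)$ it is a sum $Z\oplus\bar Z$ of two irreducible representations. They are spanned topologically by the Fourier modes $3,5,\dots$ and $-3,-5,\dots$ respectively, and a reflection interchanges them. Since rotations act trivially on $Val_2(\RR^2)$, we have $Z\cdot Z=0$.

\begin{definition}\label{chiral}
On an oriented surface let $\oW^Z$ (resp. $\oW^{\bar Z}$) consist of the elements of $\oW_1^+$ whose symbol takes values in $Z$ (resp. $\bar Z$). A generalized valuation $\psi$ on an orientable surface is {\itshape chiral} if $o_+(\psi)=1$ and $\psi$ annihilates $\oW^Z$ for one of the two orientations.
\end{definition}
We have $\oW^Z+\oW^{\bar Z}=\oW_1^+$. By Lemma \ref{annih}, the orientation in this definition is therefore unique and a chiral valuation is not real. It is this orientation which is meant in Theorem \ref{main2}.

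Let $\cs$ be the Schwartz space of $SL_n(\RR)$. It consists of the smooth functions which, with all invariant derivatives, decay faster than any power of $\|A\|$. We need the following form of the Casselman--Wallach theorem.

\begin{theorem}[\cite{Ca}; \cite{BK}, Introduction]\label{CW}
Let $E$ be an irreducible admissible smooth Fr\'echet representation of $SL_n(\RR)$ of moderate growth, and let $0\neq v\in E$. Then the continuous map $\cs\to E$, $F\mapsto\int F(A)\rho(A)v\,dA$, is onto.
\end{theorem}

\begin{lemma}\label{inj}
Let $0<i<n$ and $N=e_l\otimes e_j^*$ with $l\neq j$. Then $d\rho(N)$ is injective on $Val_i$.
\end{lemma}
{\bf Proof.} Let $\phi\in Val_i$, and lift $\tau(\phi)$ to $\RR^n\times(\RR^{n*}\backslash0)$. Each monomial contains $i$ factors $dx$ and $n-i$ factors $d\xi$. So the coefficients are functions of $\xi$ alone, homogeneous of degree $i-n<0$. If $d\rho(N)\phi=0$, the form is invariant under all $1+tN$. Then the values of its coefficients at $\xi+t\xi_le_j^*$ are polynomials in $t$. For $\xi_l\ne0$ they tend to zero as $t\to\infty$, so they vanish. Thus $\tau(\phi)=0$, and $\phi=0$. \qed

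\section{Rapid measures.}\label{rapid}
\setcounter{subsection}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
Here we describe the action of rapid measures and record two technical lemmas.

For a compact set $S\subset X$ let $G_S$ be the group of those $g\in G$ which are the identity outside $S$. In the $C^\infty$ topology it is a separable metrizable group. The functions $w_k$ are submultiplicative, lower semicontinuous, and bounded on compact subsets of $G_S$. Hence the rapid measures form an algebra $\ca$ under convolution. It does not depend on the metric, and it contains the corresponding algebra of every connected open subset of $X$.

Apply the chain rule to the forms representing a valuation. We find that for every $S$ and every continuous seminorm $q$ on $\vi$ there are $k$ and a continuous seminorm $q'$ with
$$q(g\phi)\leq w_k(g)\,q'(\phi),\qquad g\in G_S.$$
So the integral $\mu\phi$ converges absolutely. Thus $\ca$ acts by continuous operators on $\vi$ and $\vic$, and by duality on $\vmi$. The action commutes with $\sigma$ and with the symbol map. By the Hahn--Banach theorem it preserves closed $G$-invariant subspaces.

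In what follows a {\itshape submodule} is a linear subspace stable under $\ca$. It is {\itshape not} assumed to be closed.

A {\itshape shear} of $\RR^n$ is a map $x\mapsto x+f(x)e_l$, where $f$ is a smooth function independent of $x_l$.

\begin{lemma}\label{cutoff}
Let $X=\RR^n$, and let $B$ be a ball centered at the origin.

(1) Consider a compact smooth family of shears, or of orientation preserving affine maps. Its members coincide on $B$ with elements of a compact subset of some $G_S$, which depend measurably on the parameter.

(2) There is $S$ such that every $T\in H$ with $\|T\|\leq1$ coincides on $B$ with some $g_T\in G_S$, depending measurably on $T$ and satisfying $w_k(g_T)\leq C_k\|T^{-1}\|^{C_k}$ for all $k$.
\end{lemma}
{\bf Proof.} Write $T\in H$ as $e^{Y_1}e^{Y_2}$, with $Y_1$ skew-symmetric, $\|Y_1\|\leq\pi$, and $Y_2$ symmetric. Shears, translations and the maps $e^{Y_j}$ are time-one maps of vector fields. Multiplying these fields by a cutoff function equal to $1$ on a large ball gives (1).

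In (2) we have $Y_2\leq0$ and $\|Y_2\|=\log\|T^{-1}\|$. Both flows preserve $B$ in positive time, so one cutoff function serves all $T$. The resulting $g_T$ is a product of at most $2+\log\|T^{-1}\|$ elements of a fixed compact subset of $G_S$. Now use submultiplicativity of $w_k$. \qed

The valuation $g\eta$ depends only on the germ of $g$ along the support of $\eta$. So by (1), submodules of $V_c^\infty(\RR^n)$ and of its subquotients are stable under affine maps of positive determinant, under shears, and under integrals over compact families of these. Homomorphisms of such modules commute with these operations.

\begin{lemma}\label{cover}
For any open covering $\{U_a\}$ of $X$ one has $\oW_i^\eps(X)=\sum_a\oW_i^\eps(U_a)$. The same holds for $\oW^Z$.
\end{lemma}
{\bf Proof.} Let $i\le n$, and let $\{\phi_a\}$ be a partition of unity in valuations subordinate to a locally finite refinement. An element $\eta$ of the left hand side is the finite sum of the valuations $(\phi_a\cdot\eta)^\eps$. They lie in $W_i$, and their symbols are multiples of the symbol of $\eta$ by functions.

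If $\eps\neq(-1)^n$, their integrals vanish. Otherwise subtract from each of them a density with the same integral, compactly supported in the same member of the covering. What remains is a density of integral zero. Since $X$ is connected, it is a finite sum of densities of integral zero supported in members of the covering. \qed

\section{The graded pieces.}\label{sections}
In this section $X=\RR^n$. We prove that the modules $gr_i^\eps:=\oW_i^\eps/\oW_{i+1}^\eps$ are built from simple and pairwise non-isomorphic ones.

For a representation $E$ of $H$ put $\Gamma(E)=C_c^\infty(\RR^n,E)$, with the action $(gs)(gx)=\rho(dg_x)s(x)$. For $i<n$ the symbol identifies $gr_i^\eps$ with $\Gamma(E)$, where $E$ is the part of $Val_i$ of parity $(-1)^i\eps$. Further, $gr_n^{(-1)^n}=\oW_n$ and $gr_n^{(-1)^{n+1}}=0$. Let $\Lambda=\CC^n$ with $\rho(A)=(\det A)^{-1}A$. The divergence maps $\Gamma(\Lambda)$ equivariantly onto $\oW_n$.

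\subsection{A reproducing formula.}
Let $E$ be either $\Lambda$ or one of the $H$-irreducible summands of $Val_i$, $0\leq i<n$. Positive scalars $t$ act on $E$ by $t^{d}$ for some integer $d$. The iteration in the next proof is a variant of the local Calder\'on formula; compare \cite{Ry}.

\begin{proposition}\label{calderon}
Let $M\subset\Gamma(E)$ be a submodule. Assume that there are a finite dimensional subspace $0\neq E_0\subset E$ and $b\in C_c^\infty(\RR^n,End\,E_0)$ such that $\int b\,dx=Id$ and $b(\cdot)v\in M$ for all $v\in E_0$. Then $M=\Gamma(E)$.
\end{proposition}
{\bf Proof.} Fix $0\neq v\in E_0$ and $s\in\Gamma(E)$. A surjection of Fr\'echet spaces induces a surjection on smooth vector valued functions (\cite{Tr}, Proposition 43.9 and Theorem 44.1). So Theorem \ref{CW} gives $F\in C^\infty(\RR^n,\cs)$ with
$$s(x)=\int_{SL_n(\RR)}F(x,A)\rho(A)v\,dA.$$
After multiplication by a cutoff function, $F$ vanishes for $x$ outside a fixed ball. Then $\|F(\cdot,A)\|_{C^k}=O(\|A\|^{-k})$ for every $k$.

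For $T\in H$ put $b_T=(\det T)^{-1}b\circ T^{-1}$. For $E_0$-valued functions $a$ we have
$$\|a-b_T*a\|_{C^k}\leq C\|a\|_{C^k},\qquad\|a-b_T*a\|_{C^k}\leq C\|T\|\,\|a\|_{C^{k+1}},$$
where $C$ depends only on $b$. Set $T_{A,m}=2^{-m}A/\|A\|$ and define
$$a_{A,0}=F(\cdot,A)v,\qquad a_{A,m+1}=a_{A,m}-b_{T_{A,m}}*a_{A,m}.$$
All these functions are supported in one ball. Use the second inequality in the last $k$ steps and the first one in the others. For $m\geq k$ this gives
$$\|a_{A,m}\|_{C^0}\leq C^m2^{-k(m-k)}\|a_{A,0}\|_{C^k}.$$
Hence, for every $k$,
\begin{equation}\label{decay}
\|a_{A,m}\|_{C^0}=O\big((2^m\|A\|)^{-k}\big)\quad\mbox{uniformly in }A,m.
\end{equation}
In particular $F(\cdot,A)v=\sum_{m\geq0}b_{T_{A,m}}*a_{A,m}$.

Let $v_r$ be a basis of $E_0$. Put $s_r=b(\cdot)v_r\in M$, and let $a^r_{A,m}$ be the coordinates of $a_{A,m}$. Denote by $t_y$ the translation by $y$. Since $\det T_{A,m}=(2^m\|A\|)^{-n}$ and $\rho(A)=(2^m\|A\|)^d\rho(T_{A,m})$, we get, at every point of $\RR^n$,
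$$s=\sum_r\int dA\sum_{m\geq0}(2^m\|A\|)^{n+d}\int a^r_{A,m}(y)\;t_yT_{A,m}s_r\;dy.$$
We have $\|T_{A,m}\|\le 1$ and $\|T_{A,m}^{-1}\|\leq2^m\|A\|^n$, and $y$ stays in a fixed ball. Replace $t_y$ and $T_{A,m}$ by the elements of $G$ given by Lemma \ref{cutoff}. By (\ref{decay}), the formula becomes $s=\sum_r\mu_rs_r$ with rapid measures $\mu_r$. Hence $s\in M$. \qed

\subsection{Multiplication operators.}
The next lemma is proved by Moser's method of transporting a density \cite{Mo}.

\begin{lemma}\label{kinetic}
Let $j\neq l$ and $N=e_l\otimes e_j^*$. Let $b,\beta,\gamma\in C_c^\infty(\RR)$ be real, and put $J_\gamma=\int\gamma''(p)\rho(1+pN)\,dp$. Every submodule of $\Gamma(E)$ is stable under the operator
$$(Ks)(x)=b(x_j)\int\beta(y)\,J_\gamma s(x-ye_l)\,dy.$$
\end{lemma}
{\bf Proof.} Put
$$m(t,y,p)=1+b(t)\beta(y)\gamma''(p),$$
$$u(t,y,p)=-b'(t)\beta(y)\gamma'(p)-b(t)\beta'(y)\big(p\gamma'(p)-\gamma(p)\big).$$
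Rescaling $b$, we may assume that $m\geq1/2$. One checks that
$$\pt_tm+\pt_y(pm)+\pt_pu=0.$$
Therefore the flow of the system $\dot y=p$, $\dot p=u/m$ transports the measures $m(t,y,p)\,dy\,dp$ into each other. The flow is complete, because $u$ has compact support.

Let $y=f_{a,c}(t)$ be the solution equal to $a+ct$ for $t\ll0$. For every $t$ the map $(a,c)\mapsto(f_{a,c}(t),f'_{a,c}(t))$ takes $da\,dc$ to $m\,dy\,dp$. The map $(a,c)\mapsto(a+ct,c)$ takes it to $dy\,dp$. Also $f_{a,c}(t)\equiv a+ct$ for $(a,c)$ outside a compact set $\Omega$. Hence for any continuous vector valued function $\Phi$
$$\int_\Omega\big[\Phi(f_{a,c}(t),f'_{a,c}(t))-\Phi(a+ct,c)\big]\,da\,dc=b(t)\int\Phi(y,p)\beta(y)\gamma''(p)\,dy\,dp.$$
The shear $g_f(x)=x+f(x_j)e_l$ acts by $(g_fs)(x)=\rho(1+f'(x_j)N)\,s(x-f(x_j)e_l)$. Taking $t=x_j$ and $\Phi(y,p)=\rho(1+pN)s(x-ye_l)$, we obtain
$$Ks=\int_\Omega\big(g_{f_{a,c}}s-g_{a+ct}\,s\big)\,da\,dc.$$
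It remains to apply Lemma \ref{cutoff}(1). \qed

\subsection{Simplicity and inequivalence.}
\begin{proposition}\label{simple}
The module $\oW_n$ is simple. So is $\Gamma(E)$ for every $H$-irreducible summand $E$ of $Val_i$, $0\leq i<n$.
\end{proposition}
{\bf Proof.} First let $E$ be $Val_0=\CC$ or $\Lambda$, and let $M\subset\Gamma(E)$ be a submodule containing a section with non-zero integral. The integrals of elements of $M$ form a non-zero $H$-invariant subspace, so they fill $E$. Proposition \ref{calderon} with $E_0=E$ shows that $M=\Gamma(E)$.

Suppose that $s\in\Gamma(\CC)$ and $\int gs\,dx=0$ for all $g\in G$. Differentiating along flows gives $\int a\,\pt_js\,dx=0$ for all $a\in C^\infty_c(\RR^n)$ and all $j$. So $s=0$. Thus $\Gamma(\CC)$ is simple.

Similarly, if $\eta\in\oW_n$ and $\int x_1\cdot g\eta=0$ for all $g$, then $\int a\eta=0$ for all $a$, and $\eta=0$. Since $\int x_1\,\mathrm{div}\,s=-\int s_1$, the preimage in $\Gamma(\Lambda)$ of a non-zero submodule of $\oW_n$ contains a section with non-zero integral. Thus $\oW_n$ is simple.

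Now let $0<i<n$ and $0\neq s\in M\subset\Gamma(E)$. For $0\neq v\in E$ we have
$$J_\gamma v=\int\gamma(p)\rho(1+pN)\,d\rho(N)^2v\,dp.$$
By Lemma \ref{inj} this is non-zero when $\gamma$ is a sufficiently concentrated approximate identity.

The Fourier transform of $s$ is not zero. So after a rotation there is a real $b\in C^\infty_c(\RR)$ with $\int b(x_1)s(x)\,dx\neq0$. Lemma \ref{kinetic} now gives an element of $M$ with integral $v_1\neq0$. Convolve it with a compactly supported function equal to $1$ on a large ball. We get $s'\in M$ which is equal to $v_1$ on the cube $[-3n,3n]^n$.

Take $b=\beta\geq0$ supported in $[-1,1]$ with $b(0)>0$. Apply to $s'$ successively the operators of Lemma \ref{kinetic} with $j=1,\dots,n$ and any $l\neq j$. At step $j$ choose $\gamma$ so that $v_{j+1}:=J_\gamma v_j\neq0$. Whatever section these operators are applied to, the result is supported in $[-n,n]^n$ and depends only on the values of that section on $[-2n,2n]^n$. So we may replace $s'$ by the constant $v_1$. The result is then $b_0(x)v_{n+1}$ with $b_0\geq0$ and $b_0(0)>0$. Proposition \ref{calderon} with $E_0=\CC v_{n+1}$ completes the proof. \qed

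To distinguish these modules we use translation invariant functionals, which need not be continuous. The following lemma is in the spirit of Meisters \cite{Me}.

\begin{lemma}\label{coinv}
Let $E$ be any Fr\'echet space. A function $s\in C_c^\infty(\RR^n,E)$ with $\int s\,dx=0$ is a finite sum of functions of the form $t_yu-u$, $u\in C_c^\infty(\RR^n,E)$.
\end{lemma}
{\bf Proof.} The periodization $\bar s=\sum_{z\in\ZZ^n}t_zs$ has mean zero. For a Diophantine vector $\theta$, Fourier series give a smooth periodic $\bar u$ with $\bar s=t_\theta\bar u-\bar u$. Choose $\kappa\in C_c^\infty(\RR^n)$ with $\sum_zt_z\kappa=1$, and put $u=\kappa\bar u$. Then $s'=s-(t_\theta u-u)$ has zero periodization. With $u_z=(t_z\kappa)s'$ we have $\sum_z u_z=s'$ and $\sum_zt_{-z}u_z=0$, both sums being finite. Subtract the second equality from the first. \qed

\begin{proposition}\label{distinct}
The modules of Proposition \ref{simple} are pairwise non-isomorphic.
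\end{proposition}
{\bf Proof.} Isomorphic modules have isomorphic spaces of coinvariants of the translation group, as abstract $H$-modules. By Lemma \ref{coinv}, for $\Gamma(E)$ this space is $E$ twisted by the determinant.

For $E\subset Val_i$ the dilation by $t$ acts on it by $t^{n-i}$, which determines $i$. The parity is determined by the presence of an $SO(n)$-invariant vector. The spaces $Z$ and $\bar Z$ are distinguished by the eigenvalues of rotations.

The coinvariants of $\oW_n$ are a quotient of those of $\Gamma(\Lambda)$. So they are finite dimensional, and the dilation acts by $t$. Among the other modules only $\Gamma(Val_0)$ has finite dimensional coinvariants. There the dilation acts by $t^n$, and $n\geq2$. \qed

\section{The filtration does not split.}\label{nonsplit}
We still assume that $X=\RR^n$. The main result of this section is Theorem \ref{local}, which lists all submodules of $\oW_0$.

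\subsection{Two auxiliary constructions.}
Write the coordinates as $(x_1,\dots,x_{n-1},z)$. For a function $f$ of $x_1,\dots,x_{n-1}$ let $L_f$ be the Lie derivative along $f\pt_z$. These operators commute with each other and with $\sigma$, and they are local. On $\Gamma(E)$
$$L_f=f\pt_z-\sum_a(\pt_af)\,d\rho(N_a),\qquad N_a=e_n\otimes e_a^*.$$
Put $x_0=1$ and define
$$Q=\det(L_{x_ax_b})_{a,b=0,1},\qquad R=\det(L_{x_ax_b})_{a,b=0,1,2}.$$
The operator $R$ is defined for $n\geq3$.

The operators $\pt_z$, $d\rho(N_a)$ and the multiplications by $x_a$ commute. For $a\geq1$ subtract $x_a$ times the zeroth row from the $a$-th row, and do the same with the columns. The entries with $a,b\geq1$ become $0$, and the entries $(0,a)$ and $(a,0)$ become $-d\rho(N_a)$. Hence
\begin{equation}\label{QR}
Q=-d\rho(N_1)^2\quad\mbox{and}\quad R=0\qquad\mbox{on }\Gamma(E).
\end{equation}

\begin{lemma}\label{kill}
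Let $u$ be a polynomial in the operators $L_f$ which annihilates $gr_i^\eps$. Let $M\subset\oW_i^\eps$ be a submodule with $M\cap W_{i+1}\subset W_{i+2}$. Then $uM\subset W_{i+2}$.
\end{lemma}
{\bf Proof.} The functions $f$ involved in $u$ generate a finite dimensional abelian group of shears. Let $m$ be a smooth compactly supported measure on this group, and let $\eta\in M$. Then $m(u\eta)$ is the integral of $\eta$ against a derivative of $m$, so it lies in $M$. It also lies in $W_{i+1}$, hence in $W_{i+2}$. Let $m$ tend to the Dirac measure and use that $W_{i+2}$ is closed. \qed

Next, let $\cf$ be the space of smooth odd $1$-homogeneous functions on $\RR^{n*}\backslash0$, with $\rho(A)F=(\det A)^{-1}F\circ A^*$. The linear functions form a copy of $\Lambda$. Let $\Pi\colon\cf\to\Lambda$ be the orthogonal projection in $L^2(S^{n-1})$. It is a multiple of $\int_{SO(n)}\mathrm{tr}(A)\rho(A)\,dA$.

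\begin{lemma}\label{socle}
Every non-zero subspace $\cf'\subset\cf$ stable under $H$ and $\Pi$ contains $\Lambda$.
\end{lemma}
{\bf Proof.} Otherwise $\Pi\cf'=0$, because $\Lambda$ is irreducible. Let $F\in\cf'$. The functions $F(\xi_1,t\xi_2,\dots,t\xi_n)$ lie in $\cf'$. As $t\to+0$ they converge to $\xi_1F(e_1^*)$ uniformly on the sphere. So $F(e_1^*)=0$. Applying rotations we get $F=0$, a contradiction. \qed

For $s\in\Gamma(\cf)$ let $\Theta s$ be the smooth valuation whose value on a compact domain $P$ with smooth boundary and outer unit normal $\nu$ is
$$(\Theta s)(P)=\int_{\pt P}s(x)(\nu)\,dS.$$
It is given by a form with $n-1$ base differentials, so it lies in $W_{n-1}$. It vanishes on large balls. Since $s(x)$ is odd, it vanishes on $\pt P$, and (\ref{sigma}) gives $\sigma\Theta s=(-1)^n\Theta s$. Thus we have a continuous map
$$\Theta\colon\Gamma(\cf)\to\oW_{n-1}^{(-1)^n}.$$
By the change of variables formula it commutes with orientation preserving diffeomorphisms. On $\Gamma(\Lambda)$ it is the divergence.

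\subsection{Non-splitting.}
\begin{proposition}\label{split}
Assume that $gr_i^\eps$ and $gr_{i+1}^\eps$ are non-zero. Then there is no submodule $M$ with $M+\oW^\eps_{i+1}=\oW_i^\eps$ and $M\cap W_{i+1}\subset W_{i+2}$.
\end{proposition}
{\bf Proof.} Suppose that $M$ exists. We consider three cases.

{\itshape Case $i=n-1$.} Here $\eps=(-1)^n$ and $\oW_{n-1}^\eps=M\oplus\oW_n$. Let $r$ be the projection onto $\oW_n$. For $s\in\Gamma(\cf)$ put
$$\ell(s)=-\int x\cdot r(\Theta s)\in\CC^n=\Lambda.$$
The density $r(\Theta s)$ has integral zero, so $\ell$ is translation invariant. By Lemma \ref{coinv}, $\ell(s)=\ell_0(\int s\,dx)$ for a linear map $\ell_0\colon\cf\to\Lambda$. This map commutes with $H$ and with integrals over $SO(n)$, hence with $\Pi$. Integration by parts shows that it is the identity on $\Lambda$. Its kernel is non-zero and does not contain $\Lambda$. This contradicts Lemma \ref{socle}.

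{\itshape Case $i=0$.} Here $\eps=+$. Take $\eta\in M$ such that $h(x)=\eta(\{x\})$ is not identically zero. By (\ref{QR}) $Q$ annihilates $gr_0^+$, so $Q\eta\in W_2$ by Lemma \ref{kill}. The $L_f$ are skew-symmetric for the pairing, so $Q$ is symmetric. Since $W_2\cdot W_{n-1}=0$, we get for all $s\in\Gamma(\cf)$
$$0=\pr{Q\eta}{\Theta s}=-\pr\eta{\Theta(d\rho(N_1)^2s)}.$$
As $M$ is $H$-invariant, the same holds with $N_1$ replaced by any $H$-conjugate $N$.

The closed span of all the spaces $d\rho(N)^2\cf$ is non-zero and $H$-invariant. By Lemma \ref{socle} it contains $\Lambda$. Therefore $\eta$ annihilates $\Theta(a\otimes v)=\pt_va\,dx$ for all $a\in C_c^\infty(\RR^n)$ and $v\in\Lambda$. This means that $\int h\,\pt_va\,dx=0$. So $h$ is constant. Having compact support it is zero, a contradiction.

{\itshape Case $1\leq i\leq n-2$.} By (\ref{QR}), $R$ annihilates both $gr_i^\eps$ and $gr_{i+1}^\eps$. Lemma \ref{kill} gives
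\begin{equation}\label{Rkills}
R\,\oW_i^\eps\subset W_{i+2}.
\end{equation}
We show that this is false.

Consider the open half of the cosphere bundle formed by the covectors $\alpha=dz-\sum_ap_adx_a$, with coordinates $(x,z,p)$. For $I\subset\{1,\dots,n-1\}$ put
$$\omega_I=\theta_1\wedge\dots\wedge\theta_{n-1},\qquad \theta_a=dp_a\mbox{ for }a\in I,\qquad\theta_a=dx_a\mbox{ for }a\notin I.$$
Choose $I$ with $|I|=n-1-i$, $1\in I$ and $2\notin I$. Choose $0\neq c\in C_c^\infty(\RR^{n-1})$. The form $c(p)\omega_I$, extended by zero, defines a valuation $\phi\in Val_i$.

The field $f\pt_z$ lifts to $f\pt_z+\sum_a(\pt_af)\pt_{p_a}$. Consider forms which involve neither $z$ nor $dz$. On them, for $a,b\geq1$,
$$L_1=0,\qquad L_{x_a}=A_a,\qquad L_{x_ax_b}=x_aA_b+x_bA_a+C_{ab}.$$
Here $A_a$ is the derivative of the coefficients in $p_a$, and $C_{ab}=dx_a\wedge\iota_{\pt/\pt p_b}+dx_b\wedge\iota_{\pt/\pt p_a}$. All these operators commute. The same row and column operations as before give
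$$R=-A_1^2C_{22}+2A_1A_2C_{12}-A_2^2C_{11}.$$
Put $I'=I\backslash\{1\}$. Then $C_{22}\omega_I=C_{12}\omega_I=0$ and $C_{11}\omega_I=2\omega_{I'}$. Hence $R\phi\in Val_{i+1}$ is defined by the form $c'\omega_{I'}$, where $c'=-2\pt_2^2c$.

Let us compute its Rumin differential. Put $\zeta=\sum_{k\notin I'}(\pt_kc')\,\iota_{\pt/\pt x_k}\omega_{I'}$. Since $d\alpha=-\sum_a dp_a\wedge dx_a$, we have $d\alpha\wedge\zeta=-d(c'\omega_{I'})$. Thus
$$\tau(R\phi)=-\alpha\wedge d\zeta=-\alpha\wedge\sum_{j,k\notin I'}(\pt_j\pt_kc')\,dp_j\wedge\iota_{\pt/\pt x_k}\omega_{I'}.$$
The monomials in this sum are linearly independent. The coefficient with $j=k=2$ is $-2\pt_2^4c$, which is not identically zero.

So $\tau(R\phi)$ is non-zero and supported in one open half of the cosphere bundle, while $\tau(\sigma R\phi)$ is supported in the opposite half. It follows that $R(\phi^\eps)=(R\phi)^\eps$ is a non-zero element of $Val_{i+1}$ for both signs $\eps$.

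Finally, there is $\eta\in\oW_i^\eps$ equal to $\phi^\eps$ near the origin. To get it, multiply $\phi$ by a compactly supported valuation equal to $\chi$ near the origin, take the $\eps$-component, and correct the integral by a density supported away from the origin. The symbol of $R\eta$ at the origin is $(R\phi)^\eps\neq0$. This contradicts (\ref{Rkills}). \qed

\subsection{The submodules.}
\begin{theorem}\label{local}
Let $X=\RR^n$. Every submodule of $\oW_0$ has the form $M^+\oplus M^-$, where $M^\eps=\oW_i^\eps$ for some $i$ depending on $\eps$. The only exception is that for $n=2$ the summand $M^+$ can also be $\oW^Z$ or $\oW^{\bar Z}$.
\end{theorem}
{\bf Proof.} By Propositions \ref{simple} and \ref{distinct}, $\oW_0$ has finite length and its composition factors are pairwise non-isomorphic. In such a module a submodule is determined by its set of factors, and sums and intersections correspond to unions and intersections of these sets. In particular every submodule is the sum of its intersections with $\oW_0^+$ and $\oW_0^-$.

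Let $0\ne M\subset\oW_0^\eps$. If $n=2$, assume first that $M=\bar M$. Then the image of $M\cap W_k$ in $gr_k^\eps$ is zero or everything, for each $k$. The indices $k$ with $gr_k^\eps\neq0$ form an interval. Let $i$ be the first index for which the image is non-zero. By Proposition \ref{split} the image is non-zero for $i+1$, then for $i+2$, and so on to the end of the interval. Hence $M=\oW_i^\eps$.

Now let $n=2$ and $M\neq\bar M$. Then $\eps=+$, since $\oW_0^-$ is simple. The submodules $M\cap\bar M$ and $M+\bar M$ are of the form just found. They differ only in the factors $\Gamma(Z)$ and $\Gamma(\bar Z)$, because the other two factors are self-conjugate. So they are $\oW_2^+$ and $\oW_1^+$, and $M$ is $\oW^Z$ or $\oW^{\bar Z}$. \qed

\section{The selfduality property.}\label{selfduality}
We return to an arbitrary $X$ and prove the results stated in the introduction. By a chart we mean an open subset identified with $\RR^n$.

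\subsection{The module generated by a valuation.}
Let $\psi\in\vmi$, and let $\mu$ be a rapid measure on $G_S$ with $\mu(G)=0$. Then $\mu\psi$ is supported in $S$. It annihilates any compactly supported valuation equal to $\chi$ near $S$, since $G_S$ fixes such a valuation. Also $\mu\chi=0$, and $\mu$ preserves $W_i^{-\infty}$ and commutes with $\sigma$. The measures of total mass zero form an ideal in $\ca$. Therefore $M(\psi)$ is a submodule, and
\begin{equation}\label{easy}
M(\psi)\subset\oW^+_{o_+(\psi)}\oplus\oW^-_{o_-(\psi)}.
\end{equation}

\begin{lemma}\label{localize}
Let $U$ be a chart, and let $L\subset\oW_0(U)$ be one of the submodules of Theorem \ref{local}. If $\psi$ does not annihilate $L$, then some $\eta\in M(\psi)\cap\oW_0(U)$ does not annihilate $L$.
\end{lemma}
{\bf Proof.} Let $G(U)$ be the group $G$ of the manifold $U$. The submodule $L$ is closed. Let $L'\subset L$ be the closed span of all $g\lambda-\lambda$ with $g\in G(U)$, $\lambda\in L$. It is a submodule, and $G(U)$ acts trivially on $L/L'$. None of the modules of Proposition \ref{simple} is trivial, so $L'=L$.

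Hence for some $g\in G(U)$ the generalized valuation $\theta=g\psi-\psi$ does not annihilate $L$. Its support is a compact subset of $U$. Let $m$ be a smooth probability measure on the affine group of $U$, supported close to the identity. Then $\eta=m\theta$ is smooth and still does not annihilate $L$. By Lemma \ref{cutoff}(1) it lies in $M(\psi)$. \qed

{\bf Proof} of Theorem \ref{main2}. Fix $\eps$, and suppose that $i=o_\eps(\psi)\leq n$. By Lemma \ref{annih}, $\psi$ does not annihilate $\oW_{n-i}^{(-1)^n\eps}(X)$. By Lemma \ref{cover} it does not annihilate $\oW_{n-i}^{(-1)^n\eps}(U)$ for some chart $U$. Lemma \ref{localize} gives $\eta\in M(\psi)\cap\oW_0(U)$ with $\eta^\eps\notin W_{i+1}$.

Assume that $(n,i,\eps)\neq(2,1,+)$. Theorem \ref{local} applied to $M(\psi)\cap\oW_0(U)$ shows that $M(\psi)\supset\oW_i^\eps(U)$. The charts $gU$, $g\in G$, cover $X$. So $M(\psi)\supset\oW_i^\eps(X)$ by Lemma \ref{cover}. Together with (\ref{easy}) this proves the theorem, unless $n=2$ and $o_+(\psi)=1$.

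Consider this remaining case. The space $\oW^-_{o_-(\psi)}$ is contained in $M(\psi)$ by the above, so only the $+$ part has to be determined. Since $Z\cdot Z=0$, the space $\oW^Z$ annihilates itself. Lemma \ref{localize} and Theorem \ref{local} therefore give, for every oriented chart $U$,
\begin{equation}\label{half}
\pr\psi{\oW^{\bar Z}(U)}\neq0\quad\Longrightarrow\quad M(\psi)\supset\oW^Z(U).
\end{equation}
The hypothesis holds for at least one oriented chart, because $\psi$ does not annihilate $\oW_1^+$.

If $X$ is not orientable, $G$ acts transitively on pairs consisting of a point and a local orientation at it. Then every point has a neighborhood $U'$ such that $M(\psi)$ contains both $\oW^Z(U')$ and $\oW^{\bar Z}(U')$. By Lemma \ref{cover}, $M(\psi)\supset\oW_1^+(X)$.

If $X$ is orientable, (\ref{half}) and Lemma \ref{cover} show that $M(\psi)\supset\oW^Z(X)$ for each orientation for which $\psi$ does not annihilate $\oW^{\bar Z}(X)$. For non-chiral $\psi$ this applies to both orientations, and again $M(\psi)\supset\oW_1^+(X)$.

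Let $\psi$ be chiral, annihilating $\oW^Z$. It does not annihilate $\oW^{\bar Z}$, so $M(\psi)\supset\oW^Z$. Conversely, let $\eta\in M(\psi)$. Then $\eta^+$ annihilates $\oW^Z$, because this space is $G$-invariant. Write $\eta^+=\eta_1+\eta_2$ with $\eta_1\in\oW^Z$ and $\eta_2\in\oW^{\bar Z}$. Then $\eta_2$ annihilates both $\oW^Z$ and $\oW^{\bar Z}$. By Lemma \ref{annih} it lies in $W_2$. So $\eta^+\in\oW^Z$. \qed

\subsection{Testing with one orbit.}
{\bf Proof} of Theorem \ref{main1}. The symbol of degree $0$ of $\psi$ is the function $\psi(\{x\})$, and $\sigma$ acts trivially on such symbols. So (b) means that $o_+(\psi)=0$. Moreover $\psi^-\in W_1$, and the symbol of $\psi^-$ takes values in the even part of $Val_1$. By (\ref{sigma}),
$$\psi^-(\gamma)=\psi(\gamma)-\tfrac12\big(\psi(\{x\})+\psi(\{y\})\big).$$
If $\psi^-\in W_2$, this vanishes for all arcs. If $\psi^-\notin W_2$, it is non-zero for some short coordinate segment, since an even valuation of degree $1$ is determined by its values on segments \cite{Kl}. So (c) means that $o_-(\psi)=1$.

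(i)$\Rightarrow$(v). The valuation $\psi$ is not chiral, so $M(\psi)=\oW_0$ by Theorem \ref{main2}. By (a), $\vic=\oW_0+\CC\psi$.

(v)$\Rightarrow$(iv). Let $q(\eta)$ be the supremum of $|\pr\phi\eta|$ over all $\phi$ satisfying $|\pr\phi{g\psi}|\leq w_k(g)$ for every $g$. If $\eta=\mu\psi$, then $q(\eta)\leq\int w_k\,d|\mu|<\infty$. So $q$ is a finite lower semicontinuous seminorm. It is continuous because $\vic$, an inductive limit of Fr\'echet spaces, is barrelled.

(iv)$\Rightarrow$(iii) follows from the Hahn--Banach theorem, and (iii)$\Rightarrow$(ii) from Theorem \ref{alesker}.

(ii)$\Rightarrow$(i). If (a) fails, take $\phi=\chi$. If (b) fails, take $0\ne\phi\in\oW_n$. If (c) fails, take $0\ne\phi\in\oW_{n-1}^{(-1)^{n-1}}$. In each case $\pr\phi{g\psi}=0$ for all $g$; in the last two cases this is Lemma \ref{annih} applied to $g\psi$. \qed

{\bf Proof} of Corollary \ref{criterion}. The space $M(\psi)$ contains all $g\psi-\psi$ and consists of integrals of these elements. So the function is constant if and only if $\phi$ annihilates $M(\psi)$. Now apply Theorem \ref{main2} and Lemma \ref{annih}. \qed

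{\bf Proof} of Corollary \ref{irred}. Let $M$ be closed and invariant, and let $i,j$ be the minima of $o_+,o_-$ on $M$. They are attained at non-chiral elements; on an orientable surface pass to real and imaginary parts. Since $M\supset M(\psi)$ for all $\psi\in M$, Theorem \ref{main2} gives the left inclusion. The right one holds by the choice of $i,j$.

Let $Y_{ij}$ be the space of $\phi\in Y$ with $\phi^+\in W_i^{-\infty}$ and $\phi^-\in W_j^{-\infty}$. It has codimension at most one in the space on the right. Compactly supported smooth valuations are dense in $Y_{ij}$, so the space on the left has codimension at most one in $Y_{ij}$. Hence every intermediate subspace is closed. By the same density and since $g\chi=\chi$, the operator $g-1$ maps the space on the right into the space on the left. Hence every intermediate subspace is invariant. \qed

\section{Applications.}\label{applications}
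\subsection{Series of intrinsic volumes.}
For a smooth valuation on a compact manifold the integrals of Theorem \ref{main2} can be replaced by series.

\begin{theorem}\label{series}
Let $X$ be compact and $\psi\in\vi$. Every element of $Y=M(\psi)+\CC\psi$ is a sum $\sum_mc_m\,g_m\psi$ with $g_m\in G$ and $\sum_m|c_m|w_k(g_m)<\infty$ for all $k$. The series converges absolutely in $\vi$.
\end{theorem}
{\bf Proof.} By Theorem \ref{main2}, $Y$ is a Fr\'echet space. Let $\cal L$ be the Fr\'echet space of functions $c$ on $G$ with $\sum_g|c(g)|w_k(g)<\infty$ for all $k$. The map ${\cal L}\to Y$, $c\mapsto\sum_g c(g)\,g\psi$, is continuous.

The closure of the image of the $k$-th unit ball is the closed absolutely convex hull $C_k$ of the vectors $g\psi/w_k(g)$. Since $\mu\psi\in(\int w_k\,d|\mu|)\,C_k$, the set $C_k$ absorbs every element of $Y$. By Baire's theorem it is a neighborhood of zero. So the map is almost open. A continuous almost open linear map between Fr\'echet spaces is open and onto (\cite{Sch}, Chapter III, Section 2). \qed

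The $k$-th intrinsic volume $V_k^h$ of a Riemannian metric $h$ is a real smooth valuation. It satisfies $V_k^h\in W_k\backslash W_{k+1}$, $\sigma V_k^h=(-1)^kV_k^h$, and $gV_k^h=V_k^{g_*h}$. Also $\int\eta=0$ whenever $\sigma\eta=(-1)^{n+1}\eta$. Theorems \ref{main2} and \ref{series} give the following.

\begin{corollary}
Let $(X,h)$ be compact and $1\leq k\leq n$. Let $\eta\in W_k$ satisfy $\sigma\eta=(-1)^k\eta$. If $n-k$ is even, assume that $\eta(X)=0$ or $V_k^h(X)\neq0$. Then $\eta$ is an absolutely convergent series $\sum_mc_mV_k^{h_m}$, where all the metrics $h_m$ are isometric to $h$.
\end{corollary}

In particular, on a compact manifold of even dimension every smooth valuation with $\sigma\eta=-\eta$ is a series of first intrinsic volumes.

\begin{remark}
For $k<n$ finite sums do not suffice. The symbols at a fixed point of finite combinations of the $V_k^{h'}$ fill a countable union of compact sets. By Baire's theorem they do not exhaust the even part of $Val_k$, which is an infinite dimensional Fr\'echet space.
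\end{remark}

\subsection{Isotopic copies of one domain.}
\begin{corollary}
Let $P\subset X$ be a compact $n$-dimensional submanifold with non-empty smooth boundary. For every $\eta\in\vic$ with $\int\eta=0$ there is a rapid measure $\mu$ such that
$$\int\phi\cdot\eta=\int_G\phi(gP)\,d\mu(g)\qquad\mbox{for all }\phi\in\vi.$$
If $P$ lies in a chart and $\chi(P)\neq0$, the same is true for every $\eta\in\vic$.
\end{corollary}
{\bf Proof.} Let $\psi$ be the real generalized valuation $\phi\mapsto\phi(P)$. Then $g\psi$ is evaluation at $gP$. Some density of integral zero has non-zero mass on $P$. So $o_+(\psi)=0$ by Lemma \ref{annih}.

There is an element of $\oW_{n-1}^{(-1)^{n-1}}$ equal to $V_{n-1}^h$ near $P$. Its value on $P$ is half the area of $\pt P$. So $o_-(\psi)=1$.

By Theorem \ref{main2}, $\eta=\mu\psi$. This is the required formula for compactly supported $\phi$. The general case follows, since both sides depend only on the restriction of $\phi$ to a relatively compact open set.

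If $P$ lies in a chart, averaging $\psi$ over affine maps close to the identity gives a smooth element of $\ca\psi$ with integral $\chi(P)$. When $\chi(P)\neq0$, subtracting a multiple of it reduces any $\eta$ to the previous case. \qed

\end{document}
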